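\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dfk}{\mathfrak{D}}
\newcommand{\Ufk}{\mathfrak{U}}
\newcommand{\xfk}{\mathfrak{x}}
\newcommand{\rfk}{\mathfrak{r}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Km}{\mathsf{K}_m}
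\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[An algebraic Kronecker limit formula in several variables]{An algebraic Kronecker limit formula in several variables over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei expressed the Kronecker terms of Eisenstein series in $m$ variables over a global function field as integrals along Heegner cycles in auxiliary Drinfeld modular varieties. We evaluate these terms algebraically. To a Hilbert--Blumenthal module over any field we attach a discriminant symbol and Siegel symbols in the Milnor group $K^M_m\otimes\QQ$. They are unramified at places of good reduction and satisfy distribution relations. We prove that the Kronecker terms in both limit formulas are their regulators, for all ranks, orders, lattices and Berkovich points. In rank at least two, the degree $m$ in the first formula cannot be lowered.
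\end{abstract}

\maketitle

\section{Introduction}

Kronecker's two limit formulas express the derivative at $s=0$ of a real-analytic Eisenstein series through the absolute value of the discriminant $\Delta$, or of a Siegel unit. Their arithmetic strength comes from the algebraic nature of these functions. They are attached to an elliptic curve, with a differential or a torsion point, over any field, and they are units wherever these data reduce well. For Hilbert modular Eisenstein series the corresponding term is Asai's function \cite{Asa}, for which no such description seems to be known.

Over global function fields, the case of $m$ variables was recently treated by Wei \cite{Wei25}. He writes the Kronecker terms as integrals over a real torus of dimension $m-1$ in an auxiliary Drinfeld modular variety. The aim of this paper is to replace these integrals by algebraic invariants of the object parametrized by the point itself. The invariants lie in Milnor's $K$-group of degree $m$, and they share the properties of $\Delta$ and of the Siegel units just recalled.

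\subsection{Preliminaries on Eisenstein series and Hilbert--Blumenthal modules}

Let $K\supset\FF_q$ be a global function field. Fix distinct places $\infty_1,\dots,\infty_m$, with completions $K_i$ and normalized absolute values $|\cdot|_i$. Let $\Ocal$ be an $\FF_q$-subalgebra of finite index in the ring $\Ocal_K$ of functions regular away from these places. Put
\[
U=\Ocal^\times,\qquad Na=\#(\Ocal/a\Ocal)=\prod_i|a|_i,\qquad R=\mathcal R(\Ocal)/\#U_{\rm tors},
\]
where $\mathcal R(\Ocal)$ is the regulator of $\Ocal$. Let $\Lambda\subset K^r$ be a finitely generated $\Ocal$-module spanning $K^r$, not necessarily projective. It is discrete and cocompact in $V=\prod_iV_i$, where $V_i=K_i^r$.

Let $\Omega_i$ be the Berkovich Drinfeld period domain of rank $r$ over $K_i$, as in \cite[\S3]{Wei25}. A point $z_i\in\Omega_i$ has a complete residue field $(F_i,|\cdot|_i)$. It gives an injective $K_i$-linear map $z_i:V_i\to F_i$ with $z_i(0,\dots,0,1)=1$, and hence a norm $\nu_i=|z_i(\cdot)|_i$. For $w\in K^r$, let $U_w\subset U$ be the stabilizer of $w+\Lambda$. For $\bz=(z_i)\in\prod_i\Omega_i$ put
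\[
\Et_w(\bz,s)=\frac{D(\bz)^s}{(rs)^{m-1}}\sum_{0\ne\lambda\in(w+\Lambda)/U_w}\ \prod_{i=1}^m\nu_i(\lambda)^{-rs},\qquad D(\bz)=c_\Lambda\prod_{i=1}^m\im(z_i).
\]
Here $\im(z_i)$ is the imaginary part defined in \cite{Wei25}, and $c_\Lambda>0$ is any constant. With Wei's choice of $c_\Lambda$, this is his normalized non-holomorphic Eisenstein series for $w=0$, and his Jacobi-type series for $w\notin\Lambda$.

Let $F\supset\FF_q$ be a field and $\tau$ the $q$-th power map. A \emph{Hilbert--Blumenthal module} of rank $r$ over $F$ is $E=\mathbb G_a^m$ together with an $\FF_q$-algebra homomorphism $\varphi:\Ocal\to{\rm Mat}_m(F\{\tau\})$ such that each $\varphi_a$ with $a\ne0$ is finite of degree $(Na)^r$ and has diagonal linear part $\diag(\gamma_i(a))$. An \emph{\'etale isogeny} $\psi:E\to E'$ is a finite $\Ocal$-linear homomorphism whose linear part is a diagonal matrix $c(\psi)\in(F^\times)^m$. An \emph{isomorphism} is an \'etale isogeny of degree one. Write $\Km(F)=K_m^M(F)\otimes\QQ$.

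\begin{thm}\label{thm:symbols}
Let $E$ be a Hilbert--Blumenthal module over $F$, and $P\in E(F)$ a nonzero torsion point. The construction of Section~\ref{sec:symbols} gives a \emph{discriminant symbol} $\Dfk(E)$ and a \emph{Siegel symbol} $\Ufk(E,P)$ in $\Km(F)$. They commute with field extensions and have the following properties.
\begin{enumerate}
\item There is a homomorphism $\rfk:(F^\times)^m\to\Km(F)$, depending only on the $\gamma_i$, such that $\Dfk(E')=\Dfk(E)-\rfk(c(\psi))$ for every isomorphism $\psi:E\to E'$.
\item If $\psi:E\to E'$ is an \'etale isogeny with $\psi P\neq0$, then over $\overline F$
\[
\Ufk(E',\psi P)=\sum_{Q\in\ker\psi}\Ufk(E,P+Q).
\]
In particular, $\Ufk(E,P)$ depends only on the isomorphism class of $(E,P)$.
\item Suppose that $E$ and $P$ are integral at a discrete valuation of $F$, and reduce to a Hilbert--Blumenthal module of rank $r$ and a nonzero point. Then both symbols have trivial tame symbol there, and they specialize to the symbols of the reduction.
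\end{enumerate}
\end{thm}

Thus a family of pairs $(E,P)$ over a normal variety gives unramified classes on that variety. To take the ``$\ln|\cdot|$'' of a class in $\Km$ one needs $m$ independent logarithms.

\begin{defn}
A \emph{separating field} for $\bz$ is a complete algebraically closed non-archimedean field $F$, with continuous $\FF_q$-embeddings $F_i\to F$ and homomorphisms $\ell_i:F^\times\to\RR$ factoring through the absolute value, such that $\ell_i=\delta_{ij}\ln|\cdot|_j$ on $F_j^\times$. Its \emph{regulator} is
\[
\reg:\Km(F)\to\RR,\qquad \{f_1,\dots,f_m\}\mapsto\det\big(\ell_i(f_j)\big).
\]
\end{defn}

The Steinberg relation holds because $f+g=1$ forces $|f|=1$, $|g|=1$ or $|f|=|g|$. Separating fields always exist. Indeed, the groups $|F_i^\times|_i$ are countable, so after raising each $|\cdot|_i$ to a suitable power, the subspaces $\QQ\ln|F_i^\times|$ of $\RR$ are independent. Any point of the Berkovich spectrum of $F_1\widehat\otimes_{\FF_q}\cdots\widehat\otimes_{\FF_q}F_m$ then gives a common valued extension. For $\ell_i$ we take $\ln|\cdot|$ followed by a suitable $\QQ$-linear map $\RR\to\RR$.

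Over a separating field, $\bz$ embeds $\Lambda$ in $F^m$. The quotient is a Hilbert--Blumenthal module $E_{\bz}$, with exponential map $\be:F^m\to E_{\bz}(F)$ (Section~\ref{sec:unif}).

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $\bz\in\prod_i\Omega_i$, and let $F$ be any separating field for $\bz$. The series $\Et_w(\bz,s)$ converge for $\re(s)>1$, extend meromorphically to $\CC$, and satisfy:
\begin{enumerate}
\item {\rm(First limit formula.)}
\[
\Et_0(\bz,0)=-R,\qquad \Et_0'(\bz,0)=-R\ln D(\bz)-r\reg\Dfk(E_{\bz}).
\]
\item {\rm(Second limit formula.)} For $w\in K^r\setminus\Lambda$,
\[
\Et_w(\bz,0)=0,\qquad \Et_w'(\bz,0)=-r\,[U:U_w]\,\reg\Ufk\big(E_{\bz},\be(w)\big).
\]
\end{enumerate}
\end{thm}

Each regulator is a finite sum of $m\times m$ determinants of logarithms. One might hope for a formula involving only the absolute value of an invertible modular form. The next result rules this out. Let $\CC_\infty$ be the completed algebraic closure of a local field containing all the $K_i$.

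\begin{thm}\label{thm:optimal}
Let $m,r\ge2$. On $\prod_i\Omega_i(\CC_\infty)$, the function $\Et_0'(\bz,0)$ is not a polynomial of degree less than $m$ in the $\ln\im(z_i)$ and in functions $\ln|f|$ with $f$ invertible analytic on $\prod_i\Omega_i$.
\end{thm}

\begin{rem}
(1) In \cite{Wei25}, the $\infty_i$ are the places above a place of a subfield $k$ with $[K:k]=n$, and $\Lambda$ is projective. The first formula there identifies $\Et_0'/\Et_0$ at $s=0$ with the mean of $\ln\eta_{nr}$ on a Heegner cycle $\mathfrak Z_\Lambda(\bz)$, where $\eta_{nr}$ is the absolute discriminant of rank $nr$ over $k$. Theorem~\ref{thm:main} evaluates this integral:
\[
\frac1{{\rm vol}\,\mathfrak Z_\Lambda(\bz)}\int_{\mathfrak Z_\Lambda(\bz)}\ln\eta_{nr}=\ln D(\bz)+\frac rR\reg\Dfk(E_{\bz}).
\]
It evaluates the integral in the second formula in the same way. Neither the subfield $k$ nor the projectivity of $\Lambda$ is needed here.

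(2) For $m=1$ we have $\mathsf K_1(F)=F^\times\otimes\QQ$. The two symbols are then rational powers of the Drinfeld discriminant and of the Drinfeld--Siegel unit, and we recover the one-variable formulas of \cite{Wei20,Wei25}.
\end{rem}

\noindent\textit{Historical development.}
The one-variable theory goes back to Gekeler \cite{Gek} and was established in every rank in \cite{Wei20}. Kondo and Yasuda \cite{KY} studied products of one-variable Siegel units in the $K$-theory of Drinfeld modular varieties. The only several-variable formula over function fields that we know of is that of \cite{Wei25}.

Several ideas below come from elsewhere. Eisenstein classes are obtained from equivariant classes with prescribed residues in \cite{BKL} and, in motivic cohomology, in \cite{SV}. Their interpretation as linking numbers appears in \cite{BCG}. We also use Deligne's idea of a tangential base point, and the description of Milnor $K$-theory by zero-cycles due to Nesterenko--Suslin and Totaro \cite{Tot}. Hilbert--Blumenthal modules and their uniformization go back to Anderson \cite{And}; see also \cite{Stu}. We prove the version that we need, with $m$ independent structure maps.

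\subsection{Strategy of the proof}

The group $U$ has rank $m-1$ and acts on the affine space $E$ by polynomial automorphisms. Two torsion points can be joined by an equivariant algebraic homotopy. This is an $m$-dimensional chain, and its intersection with the origin is a class in $\Km(F)$. The regulator of this class sees only the intersection points in the closed unit polydisc, so it can be computed with analytic chains instead. We use images of boxes under $\be$. The outcome is the Jensen-type formula of Proposition~\ref{prop:jensen}, which expresses the regulator through lattice point counts. A Mellin transform then gives Theorem~\ref{thm:main}.

\subsection{Application to Dirichlet $L$-functions}

For $r=1$ the space $\prod_i\Omega_i$ is a point, and we write $E_\Lambda$ for $E_{\bz}$. In the sums below, $I$ runs over integral representatives of the ideal classes, and $NI=\#(\Ocal/I)$.

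\begin{cor}\label{cor:L}
For a character $\chi$ of ${\rm Pic}(\Ocal)$,
\[
\frac{L_\Ocal^{(m)}(0,\chi)}{m!}=\sum_I\chi(I)\big(R\ln NI-\reg\Dfk(E_{I^{-1}})\big).
\]
Let $\Ocal=\Ocal_K$, let $\chi$ be a ray class character modulo a nonzero proper ideal $\mathfrak C$, and put $U_{\mathfrak C}=\{u\in U: u\equiv1\bmod\mathfrak C\}$. Then
\[
L^{\mathfrak C}_{\Ocal}(s,\chi)=-[U:U_{\mathfrak C}]\sum_I\chi(I)\reg\Ufk\big(E_{\mathfrak CI^{-1}},\be(1)\big)\cdot s^m+O(s^{m+1}).
\]
\end{cor}

This suggests that the Siegel symbols of rank one come from the Rubin--Stark elements of \cite{Rub}. We do not prove that identification.

\subsection{Contents}

Section~\ref{sec:link} sets up equivariant linking numbers, and Section~\ref{sec:symbols} constructs the symbols. Section~\ref{sec:unif} treats uniformization. The regulators are computed in Section~\ref{sec:reg}, and the limit formulas and their consequences are derived in Section~\ref{sec:KLF}.

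\section{Equivariant linking numbers}\label{sec:link}

\subsection{Base cycles}

Let $\Gamma\subset U$ be torsion-free of finite index. It acts on $\RR^m$ through translation by $(\ln|u|_i)_i$. By the unit theorem, these vectors form a lattice in the kernel of $\tr(t)=t_1+\dots+t_m$. Give $\RR^m/\Gamma$ the measure $d\mu=dt/[U:\Gamma]$, so that
\begin{equation}\label{eq:vol}
\mu\{0\le\tr\le1\}=R.
\end{equation}
Let $\mathbf 1_-$ be the characteristic function of $\{\tr<0\}$. The oriented boundary of this region is a torus $\mathcal T$, which defines a class $[\Gamma]\in H_{m-1}(\Gamma,\QQ)$.

A \emph{resolution} is a complex $C$ of $\QQ[\Gamma]$-modules in degrees $\ge0$ with a quasi-isomorphism $C\to\QQ$. Put $C_h=(C\otimes\mathcal B)_\Gamma$, where $\mathcal B$ is the bar resolution. Then $H_*(C_h)=H_*(\Gamma,\QQ)$. A \emph{base cycle} is an $(m-1)$-cycle of $C_h$ with class $[\Gamma]/[U:\Gamma]$.

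Let $\kappa$ be a $\Gamma$-invariant $m$-cocycle on $C$ with values in a $\QQ$-vector space. It defines a cocycle on $C_h$ through the augmentation of $\mathcal B$. For base cycles $\zeta,\zeta'$ put
\[
\langle\zeta,\zeta'\rangle_\kappa=\kappa(\beta),\qquad\text{where }\partial\beta=\zeta-\zeta'.
\]
This is independent of $\beta$, because $H_m(\Gamma,\QQ)=0$. Clearly
\[
\langle\zeta,\zeta'\rangle_\kappa+\langle\zeta',\zeta''\rangle_\kappa=\langle\zeta,\zeta''\rangle_\kappa
\quad\text{and}\quad
\langle f\zeta,f\zeta'\rangle_\kappa=\langle\zeta,\zeta'\rangle_{\kappa\circ f}
\]
for every equivariant map $f$ of resolutions.

\subsection{Product complexes}

Cubical chains have rational coefficients and are taken modulo degenerate cubes. The boundary is $\sum_k(-1)^{k-1}(\partial_k^1-\partial_k^0)$.

For a nonempty set $Y$, let $C(Y)$ be the complex whose $n$-cubes are the maps $\{0,1\}^n\to Y$. Coning to a point shows that it is acyclic. Hence for a product $X=\prod_iX_i$ of nonempty $\Gamma$-sets, $\Pi(X)=\bigotimes_iC(X_i)$ is a resolution. For $x,x'\in X$, the \emph{box} $[x,x']$ is the product of the edges from $x_i$ to $x_i'$. Given maps $f_i$ from $X_i$ to abelian groups, the cochain
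\[
[x,x']\mapsto\bigotimes_i\big(f_i(x_i')-f_i(x_i)\big),
\]
extended by zero to the other products of cubes, is a cocycle. All our cocycles on product complexes vanish off the boxes. When the $X_i$ lie in a field, multi-affine interpolation turns a product of cubes into a polynomial cube in $m$-space, compatibly with boundaries.

Inversion in $\Gamma$ induces an involution $\iota$ of $\Pi(\Gamma^m)_h$, which multiplies $[\Gamma]$ by $(-1)^{m-1}$. By averaging, we can fix a base cycle
\begin{equation}\label{eq:theta}
\theta\in\Pi(\Gamma^m)_h\quad\text{with}\quad\iota\theta=(-1)^{m-1}\theta.
\end{equation}
For $x\in X$, let $\theta x$ be its image under the orbit maps $u\mapsto ux_i$.

\begin{lem}\label{lem:finite}
There is a finite set $\Phi\subset\Gamma$ with the following property. For all $X$ and all $x,x'\in X$, the cycle $\theta x$ is represented by cubes with vertices in the sets $\Phi x_i$, and $\theta x-\theta x'$ bounds a chain represented by cubes with vertices in the sets $\Phi x_i\cup\Phi x_i'$.
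\end{lem}

\begin{proof}
Choose representatives in the universal case $X_i=\Gamma\sqcup\Gamma$.
\end{proof}

A locally integrable function $N$ on $\RR^m/\Gamma$ gives the invariant cocycle
\[
\kappa_N[a,b]=\int_{a_1}^{b_1}\!\!\cdots\!\int_{a_m}^{b_m}N(t)\,dt\qquad\text{on }\Pi(\RR^m).
\]

\begin{lem}\label{lem:real}
There is a bounded function $\omega$ on $\RR^m/\Gamma$ such that $\omega-\mathbf 1_-$ has compact support and integral zero, and such that, with $\omega_a(t)=\omega(t-a)$,
\[
\langle\theta b,\theta a\rangle_{\kappa_N}=\int(\omega_b-\omega_a)N\,d\mu\qquad(a,b\in\RR^m).
\]
\end{lem}

\begin{proof}
Interpolation maps $\Pi(\RR^m)_h$ to the smooth singular chains of $\RR^m/\Gamma$. It sends $[U:\Gamma]\,\theta0$ to a cycle homologous to $\mathcal T$. Let $\omega-\mathbf 1_-$ be the local degree, defined almost everywhere, of a chain bounding their difference. It does not depend on the chain, as $H_m(\RR^m/\Gamma)=0$. The map $t\mapsto-t$ multiplies both cycles by $(-1)^{m-1}$ and the orientation by $(-1)^m$. So $\omega-\mathbf 1_-$ is odd and has integral zero.

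By translation, a chain bounding $\theta b-\theta a$ has local degree $(\omega_b-\omega_a)/[U:\Gamma]$. Only boxes contribute to this degree, since the other products of cubes have a constant coordinate. Integrating $N$ against the degree gives the formula.
\end{proof}

\section{Discriminant symbols and Siegel symbols}\label{sec:symbols}

The norm maps give $\Km(F)=\Km(\overline F)^{{\rm Aut}(\overline F/F)}$, and the constructions below commute with embeddings of fields. We may therefore assume that $F$ is algebraically closed.

\subsection{Admissible cubes}

Let $W$ be an affine space over $F$ with an algebraic action of $\Gamma$. Let $Z\subset W$ be a stable closed subscheme of codimension $m$, defined by $m$ equations. The faces of $\AA^n$, including $\AA^n$ itself, are obtained by setting some coordinates equal to $0$ or $1$. A morphism $\sigma:\AA^n\to W$ is \emph{admissible} if $\sigma^{-1}(Z)$ has codimension at least $m$ in every face. Such cubes form a complex $C(W,Z)$. For an admissible $m$-cube put
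\[
\kappa_Z(\sigma)=\sum_{y\in\sigma^{-1}(Z)}\{1-y_1^{-1},\dots,1-y_m^{-1}\}\in\Km(F),
\]
counting points with multiplicity. No such point lies on a proper face, so the symbols are defined.

\begin{lem}\label{lem:adm}
The complex $C(W,Z)$ is a resolution, and $\kappa_Z$ is an invariant cocycle.
\end{lem}

\begin{proof}
For $p\in W$, consider the cone $(s,y)\mapsto(1-s)p+s\sigma(y)$. When $s\ne1$, this expression is an automorphism of $W$ as a function of $p$. A dimension count therefore shows that the cone on an admissible cube is admissible for general $p$. Hence every reduced cycle bounds.

Invariance is clear. For the cocycle property we use the following consequence of Suslin's reciprocity law \cite{Tot}. If a curve in $(\mathbb P^1\setminus\{1\})^{m+1}$ meets the faces defined by $0$ and $\infty$ properly, then its boundary is killed by $(t_1,\dots,t_m)\mapsto\{t_1,\dots,t_m\}$. Apply this, with $t=1-y^{-1}$, to $\sigma^{-1}(Z)$ for an admissible $(m+1)$-cube $\sigma$. This scheme is a complete intersection, so its cycle meets each facet with the multiplicities used in $\kappa_Z$.
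\end{proof}

\subsection{The coordinate symbol}

Let $E$ be a Hilbert--Blumenthal module. From now on $W=\AA^1\times\AA^m$, with coordinates $(h,x)$, and $Z=\{x=0\}$. An additive map $\psi$ of $\AA^m$ extends to $W$ by
\[
\widetilde\psi(h,x)=\big(h,\psi(hx)/h\big).
\]
In this way $U$ acts on $W$. The fibre $h=1$ is $E$, and the action on the fibre $h=0$ is the diagonal linear one.

A nonzero torsion point $P$ is fixed by a sufficiently small $\Gamma$. Let $[P]$ be the image of $\theta$ under the constant map to $(1,P)$. Interpolation in the fibre $h=0$ gives a map $\Pi((F^\times)^m)\to C(W,Z)$, because a multi-affine function which is nonzero at the vertices vanishes identically on no face. Under this map
\begin{equation}\label{eq:box}
\kappa_Z[x,x']=\{x_1'/x_1,\dots,x_m'/x_m\}.
\end{equation}
For $c\in(F^\times)^m$, let $[c]_0$ be the image of $\theta c$.

\begin{defn}
Put $\xfk(P)=\langle[P],[1]_0\rangle_{\kappa_Z}$ and $\rfk(c)=\langle[c]_0,[1]_0\rangle_{\kappa_Z}$.
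\end{defn}

The cocycle \eqref{eq:box} is invariant under $(F^\times)^m$, so $\rfk$ is a homomorphism. Inversion multiplies this cocycle by $(-1)^m$. Hence any two cycles satisfying \eqref{eq:theta} have $\langle\theta,\theta'\rangle=-\langle\theta,\theta'\rangle=0$. It follows that $\xfk$ and $\rfk$ do not depend on $\theta$. They do not depend on $\Gamma$ either, because a choice of $\theta$ for a subgroup maps to a choice for $\Gamma$.

\begin{rem}
For $m=1$, the class $\#U\cdot\xfk(P)$ is the coordinate of $P$. For $m=2$ and $\Gamma=u^\ZZ$, join two fixed points $P',P$ by a polynomial path $p$ avoiding $0$. Then $\xfk(P)-\xfk(P')=\pm\kappa_Z(\sigma)/[U:\Gamma]$ for any admissible $2$-chain $\sigma$ with boundary $\varphi_u\circ p-p$.
\end{rem}

For an \'etale isogeny $\psi:E\to E'$ put
\[
\Delta(\psi)=\rfk(c(\psi))-\sum_{0\ne Q\in\ker\psi}\xfk(Q).
\]

\begin{prop}\label{prop:dist}
If $P$ is a torsion point with $\psi P\neq0$, then
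\[
\xfk(\psi P)=\Delta(\psi)+\sum_{Q\in\ker\psi}\xfk(P+Q).
\]
\end{prop}

\begin{proof}
Take $\Gamma$ fixing $P$ and every point of $\ker\psi$. The scheme $Z^+=\widetilde\psi^{-1}(Z)$ is smooth. It is the disjoint union of $Z$ and the schemes $Z_Q=\{hx+Q=0\}$ for $0\ne Q\in\ker\psi$. So on $C(W,Z^+)$ we have
\[
\kappa_Z\circ\widetilde\psi=\kappa_Z+\sum_{Q\neq0}\kappa_{Z_Q}.
\]
Evaluate $\langle[P],[1]_0\rangle$ with each of these cocycles. The map $\widetilde\psi$ sends the two cycles to $[\psi P]$ and $[c(\psi)]_0$, so the left side gives $\xfk(\psi P)-\rfk(c(\psi))$. The equivariant map $(h,x)\mapsto(1,hx+Q)$ pulls $Z$ back to $Z_Q$ and sends the two cycles to $[P+Q]$ and $[Q]$. So $\kappa_{Z_Q}$ gives $\xfk(P+Q)-\xfk(Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symbols}}

Applying Proposition~\ref{prop:dist} to preimages of the nonzero points of $\ker\psi'$ gives
\[
\Delta(\psi'\psi)=\Delta(\psi')+\deg\psi'\cdot\Delta(\psi).
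\]
By prime avoidance there is a non-unit $a\in\Ocal$ with all $\gamma_i(a)\ne0$. Define
\begin{equation}\label{eq:def}
\Dfk(E)=\frac{\Delta(\varphi_a)}{(Na)^r-1},\qquad\Ufk(E,P)=\xfk(P)+\Dfk(E).
\end{equation}
The identity $\varphi_a'\psi=\psi\varphi_a$ yields
\[
\Dfk(E')+\Delta(\psi)=\deg\psi\cdot\Dfk(E).
\]
Taking $\psi=\varphi_b$ shows that $\Dfk(E)$ is independent of $a$. Taking $\deg\psi=1$ gives (1). Combining the identity with Proposition~\ref{prop:dist} gives (2).

For (3), extend the valuation to the algebraic closure, with valuation ring $\mathfrak o$. Choose $a$ with all $\gamma_i(a)\in\mathfrak o^\times$. The $(Na)^r$ zeros of the reduction of $\varphi_a$ lift by Hensel's lemma. Thus every nonzero point of $\ker\varphi_a$ is integral with nonzero reduction. It now suffices to treat $\xfk(P)$ for $P$ integral with nonzero reduction, and $\rfk(c)$ for $c\in(\mathfrak o^\times)^m$.

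The cubes over $\mathfrak o$ which are admissible on both fibres form a resolution, since the cone point in Lemma~\ref{lem:adm} can be taken general on both fibres. We compute $\xfk(P)$ and $\rfk(c)$ in this resolution. Let $\sigma$ be such an $m$-cube, and $y\in\sigma^{-1}(Z)$.
\begin{itemize}
\item If $y$ is not integral, then some $1-y_k^{-1}$ reduces to $1$. The symbol of $y$ has trivial tame symbol and trivial specialization.
\item If $y$ is integral, its reduction lies on no proper face. The symbol of $y$ consists of units, so it has trivial tame symbol and specializes to the symbol of the reduction.
\end{itemize}
Finally, $\sigma^{-1}(Z)$ is a quasi-finite complete intersection over the henselian ring $\mathfrak o$, and hence is flat. So its integral points reduce to the points of its special fibre, with the correct multiplicities. This proves (3).\qed

\section{Hilbert--Blumenthal modules over Drinfeld period domains}\label{sec:unif}

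Fix $\bz$ and a separating field $(F,|\cdot|)$. Identify $V_i$ with $z_i(V_i)\subset F$, so that $\Lambda\subset V\subset F^m$. We give $F^m$ the maximum norm and the diagonal action of $K$.

\subsection{Moderate functions}

Define $\alpha_i>0$ by $|\cdot|^{\alpha_i}=|\cdot|_i^r$ on $K_i$. An $\FF_q$-linear entire function on $F^m$ has the form $f=\sum_if_i(x_i)$. Call it \emph{moderate} if it is bounded on $V$ and $\ln^+\|f_i\|_t=O(t^{\alpha_i})$ as $t\to\infty$, where $\|f_i\|_t=\sup_{|x|\le t}|f_i(x)|$. The space $\MM$ of moderate functions is stable under $\tau$, and under $x\mapsto ax$ for $a\in K$.

\begin{prop}\label{prop:unif}
There is a surjection $\be:F^m\to F^m$ with moderate components, linear part the identity and kernel $\Lambda$, such that every moderate function vanishing on $\Lambda$ is an $\FF_q$-linear polynomial in $\be$.
\end{prop}

It follows that $\be(ax)=\varphi_a(\be(x))$ for a unique $\varphi_a\in{\rm Mat}_m(F\{\tau\})$. For $a\neq0$ the map $\varphi_a$ is \'etale and surjective, with kernel $\be(a^{-1}\Lambda)$ of order $(Na)^r$. This defines $E_{\bz}$. The last property in the proposition makes it unique up to an isomorphism with linear part the identity.

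For the proof, choose $C$ such that every point of $V$ is within distance $C$ of $\Lambda$. Fix $i$ and drop it from the notation for a moment. Write $K_i=\FF_i(\!(\pi)\!)$ and $d=r[\FF_i:\FF_q]$. Take an orthogonal $K_i$-basis of $V_i$, and multiply it by an $\FF_q$-basis of $\FF_i$ and by the powers of $\pi$. We can number the resulting vectors $(v_k)_{k\in\ZZ}$ so that $|v_k|$ is nondecreasing and
\[
v_{k+d}=\pi^{-1}v_k,\qquad C<|v_{-1}|<|v_0|,\qquad\Big|\sum a_kv_k\Big|=\max_{a_k\ne0}|v_k|\quad(a_k\in\FF_q).
\]
Let $L_k$ be the $\FF_q$-span of the $v_l$ with $l>k$, and put
\[
\epsilon_k(x)=\frac x{v_k}\prod_{0\ne\lambda\in L_k}\frac{\lambda-x}{\lambda-v_k}.
\]
This function is entire and $\FF_q$-linear. It satisfies $\epsilon_k(v_k)=1$, and $|\epsilon_k(x)|\le|x/v_k|$ for $|x|\le|v_k|$. In particular $|\epsilon_k|\le1$ on $V_i$. Comparing zeros, and evaluating at $v_{k+d}$ and at $v_{k-1}$, we get
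\begin{equation}\label{eq:eps}
\epsilon_k(\pi x)=\epsilon_{k+d}(x),\qquad\epsilon_k^q=\epsilon_k+h_k\epsilon_{k-1},\qquad0<|h_k|\le|v_{k-1}/v_k|.
\end{equation}
Now restore the index $i$, and regard $v_{i,k}$ as a vector on the $i$-th axis of $F^m$. Let $\MM_n$ be the space of entire functions $f=\sum_i\sum_{k\ge n}c_{i,k}\epsilon_{i,k}(x_i)$ with bounded coefficients $c_{i,k}\in F$.

\begin{lem}\label{lem:interp}
{\rm(1)} Suppose $\|p_{i,k}-v_{i,k}\|\le\delta\min_j|v_{j,n}|$ for all $i$ and all $k\ge n$, where $\delta<1$. Then $(c_{i,k})\mapsto(f(p_{i,k}))$ is an isometric automorphism of the space of bounded families.

{\rm(2)} $\MM=\bigcup_{n\in\ZZ}\MM_n$.
\end{lem}

\begin{proof}
(1) Consider the matrix $(\epsilon_{i,k}(p_{j,l}))$. Up to a matrix whose entries are bounded by a constant less than $1$, it consists of the entries $\epsilon_{i,k}(v_{i,l})$ with $|v_{i,k}|=|v_{i,l}|$. These form finite unitriangular blocks with integral entries, which proves the claim.

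(2) By \eqref{eq:eps}, we have $\ln\|\epsilon_{k-1}\|_t=q\ln\|\epsilon_k\|_t+O(1)$ for large $t$, and $\|\epsilon_k\|_{t/|\pi|}=\|\epsilon_{k-d}\|_t$. Since $|\pi|^{-\alpha}=q^d$, this gives $\ln\|\epsilon_k\|_t\asymp t^\alpha$. Also $\|\epsilon_k\|_t\le\max(1,\|\epsilon_n\|_t)$ for $k\ge n$. Hence $\MM_n\subset\MM$.

Conversely, let $f\in\MM$. For some $n\ll0$ we have $\|f_i\|_t=O(\|\epsilon_{i,n}\|_t)$ for all $i$. By (1), some $g\in\MM_n$ agrees with $f$ at all $v_{i,k}$ with $k\ge n$. Then $(f_i-g_i)/\epsilon_{i,n-1}$ is entire, and its norm tends to $0$ as $t\to\infty$. So $f=g$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unif}}

For $k\geq 0$ choose $\lambda_{i,k}\in\Lambda$ within distance $C$ of $v_{i,k}$, and put $\delta=C/\min_i|v_{i,-1}|<1$. The $\lambda_{i,k}$ are linearly independent over $\FF_q$. Let $\Lambda_n$ be the span of those with $k\ge n$. The group $\Lambda_0$ is cocompact in $V$, so it has finite index in $\Lambda$.

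By Lemma~\ref{lem:interp}, for each $n\ge0$ there is a unique $\be_i^{(n)}\in\epsilon_{i,n-1}+\MM_n$ vanishing on $\Lambda_n$, and its coefficients in $\MM_n$ are bounded by $\delta$. By \eqref{eq:eps}, the function $\tau\be_i^{(n+1)}-h_{i,n}\be_i^{(n)}$ lies in $\MM_n$ and has integral coefficients. It vanishes on $\Lambda_{n+1}$, so by the lemma it is an integral linear combination of the $\be_j^{(n+1)}$. Thus
\[
\be^{(n)}=\psi_n\circ\be^{(n+1)},\qquad\psi_n=\diag(h_{i,n})^{-1}(\tau-G_n),
\]
with $G_n$ an integral matrix. Each $\psi_n$ is finite and surjective of degree $q^m$.

Suppose that every $d_i$ divides $n$, so that $|v_{i,n-1}|<|v_{i,n}|$. On the polydisc $B_n=\{|x_i|\le|v_{i,n-1}|\}$, the function $\be_i^{(n)}$ differs from $x_i/v_{i,n-1}$ by a function of supremum norm less than $1$. So $\be^{(n)}$ maps $B_n$ isomorphically onto the unit polydisc. In particular $\be^{(0)}$ has invertible linear part, and it has at most $q^{mn}$ zeros in $B_n$. The span of the $\lambda_{i,k}$ with $0\le k<n$ supplies that many. Therefore $\ker\be^{(0)}=\Lambda_0$.

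Given $y_0\in F^m$, choose $y_{n+1}$ with $\psi_n(y_{n+1})=y_n$. Then
\[
\|y_{n+1}\|^q\le\max\big(1,\ \max_i|h_{i,n}|\cdot\|y_n\|\big).
\]
Hence $\limsup\|y_n\|\le1$. When all $d_i$ divide $n$, the number $\max_i|h_{i,n}|$ is bounded by a constant less than $1$. So $\|y_n\|\le1$ for all large $n$, and $\be^{(0)}$ is surjective.

By \eqref{eq:eps}, $\tau^j\be_i^{(0)}\in F^\times\epsilon_{i,-1-j}+\MM_{-j}$. So every $f\in\MM$ is the sum of an $\FF_q$-linear polynomial in $\be^{(0)}$ and an element of $\MM_0$. If $f$ vanishes on $\Lambda_0$, the second summand is zero.

Finally, composing linear maps with maps $(x_1,x_2,\dots)\mapsto(x_1^q-x_1,x_2,\dots)$ gives a finite \'etale endomorphism $\psi$ of $\mathbb G_a^m$ whose kernel is the finite group $\be^{(0)}(\Lambda)$. After normalizing the linear part, $\be=\psi\circ\be^{(0)}$ has all the required properties.\qed

\section{Regulators}\label{sec:reg}

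We keep the notation of Section~\ref{sec:unif} and take $E=E_{\bz}$.

\subsection{Analytic cubes}

An \emph{analytic cube} is a map from the closed unit polydisc to $W$ with components in the Tate algebra. Call it \emph{allowable} if its faces of dimension less than $m$ avoid $Z$. By the Nullstellensatz, its $x$-component is then bounded away from $0$ on these faces. So allowability is an open condition for the supremum norm.

\begin{lem}\label{lem:an}
The allowable cubes form a resolution $C^{\rm an}$, and $\reg\circ\kappa_Z$ extends to an invariant cocycle $\rho$ on $C^{\rm an}$. If an allowable $m$-cube $\sigma$ is transverse to $Z$, then
\[
\rho(\sigma)=\sum_{y\in\sigma^{-1}(Z)}\reg\{1-y_1^{-1},\dots,1-y_m^{-1}\}.
\]
\end{lem}

\begin{proof}
If $|y_k|>1$, then $|1-y_k^{-1}|=1$. Hence only points of the unit polydisc contribute to $\reg\circ\kappa_Z$. Admissible cubes are dense among analytic cubes, because a small general translate of a polynomial cube is admissible.

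Let $\sigma$ be an allowable $m$-cube, and let $\sigma_0,\sigma_1$ be admissible cubes close to it. For small general $p$, the cube
\[
(1-s)\sigma_0(y)+s\sigma_1(y)+s(1-s)p
\]
is admissible. Its facets other than $\sigma_0$ and $\sigma_1$ avoid $Z$ on the unit polydisc. By Lemma~\ref{lem:adm}, $\reg\kappa_Z(\sigma_0)=\reg\kappa_Z(\sigma_1)$, and we let $\rho(\sigma)$ be this common value. Then $\rho$ is locally constant, so it is an invariant cocycle by density.

In the transverse case, Hensel's lemma shows that a nearby admissible cube meets $Z$ exactly once near each point of $\sigma^{-1}(Z)$. It meets $Z$ nowhere else in the unit polydisc, as the $x$-component of $\sigma$ is bounded below away from these points. This gives the formula.

It remains to prove acyclicity. Let $T_n$ take the remainder modulo $y_k^n(y_k-1)$ in each variable. It commutes with faces and degeneracies, and $T_n\sigma\to\sigma$. For large $n$, the straight-line homotopy from a given cycle to its image under $T_n$ is allowable. This image is polynomial, and its cone to a general point is allowable by the dimension count of Lemma~\ref{lem:adm}.
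\end{proof}

\subsection{A Jensen-type formula}

For $w\in K^r$ and $\Gamma\subset U_w$, define a function on $\RR^m/\Gamma$ by
\[
N_w(t)=\#\{\lambda\in w+\Lambda:\ \ln\nu_i(\lambda)\le t_i\text{ for all }i\}.
\]
Modulo $\Gamma$, every $t$ lies within a bounded distance of the diagonal. As $\Lambda$ is discrete and cocompact, for $w\notin\Lambda$ there is $T$ such that
\begin{equation}\label{eq:count}
N_0=1,\ N_w=0\quad\text{if }\tr<-T;\qquad N_w=N_0\asymp e^{r\tr}\quad\text{if }\tr>T.
\end{equation}

\begin{prop}\label{prop:jensen}
For $c\in\prod_iF_i^\times$ and $w\in K^r\setminus\Lambda$,
\[
\reg\rfk(c)=R\sum_i\ln|c_i|_i,\qquad\reg\xfk(\be(w))=\int(N_0-N_w-\mathbf 1_-)\,d\mu.
\]
\end{prop}

\begin{proof}
By \eqref{eq:box}, the restriction of $\rho$ to $\Pi(\prod_iF_i^\times)$ is the pullback of $\kappa_1$ (the case $N=1$) under $\ell(c)=(\ln|c_i|_i)_i$. So Lemma~\ref{lem:real} and \eqref{eq:vol} give
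\begin{equation}\label{eq:r}
\reg\rfk(c)=\int(\omega_{\ell(c)}-\omega)\,d\mu=R\tr\ell(c).
\end{equation}

\emph{Step 1: lifting to $V$.} Put $X_i=V_i\setminus\Lambda$. The group $\Lambda$ is a union of finite groups, so taking its coinvariants is exact over $\QQ$. Hence $\Pi(X)_\Lambda$ is a resolution. Interpolation followed by $x\mapsto(1,\be(x))$ gives an equivariant map $\be_*:\Pi(X)_\Lambda\to C^{\rm an}$. Indeed, a face with a constant coordinate in $X_i$ misses $\Lambda$.

A nondegenerate box $[x,x']$ meets $\lambda\in\Lambda$ transversally, at the point $y$ with $1-y_i^{-1}=(x_i'-\lambda)/(x_i-\lambda)\in F_i^\times$. The regulator of this point vanishes when it lies outside the unit polydisc. So by Lemma~\ref{lem:an},
\begin{equation}\label{eq:lift}
\rho\,\be_*[x,x']=\sum_{\lambda\in\Lambda}\prod_i\big(\ln\nu_i(x_i'-\lambda)-\ln\nu_i(x_i-\lambda)\big).
\end{equation}

\emph{Step 2: extension to discs.} Let $\mathcal D_i$ be the set of pairs $(x,t)$ in $V_i\times\RR$ or in $X_i\times\{-\infty\}$, where $(x,t)$ is identified with $(x',t)$ if $\ln\nu_i(x-x')\le t$. It contains $X_i$ as the subset $t=-\infty$. The group $\Lambda$ acts by translating $x$, and $\Gamma$ acts by $u(x,t)=(ux,t+\ln|u|_i)$. Put $g_i(x,t)=\max(t,\ln\nu_i(x))$. Then \eqref{eq:lift} extends to the invariant cocycle
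\[
\kappa[p,p']=\sum_{\lambda\in\Lambda}\prod_i\big(g_i(p_i'-\lambda)-g_i(p_i-\lambda)\big)\qquad\text{on }\Pi(\mathcal D)_\Lambda.
\]
The sum is finite, because the $i$-th factor vanishes when $\nu_i(\lambda)$ is large.

Since $\Gamma$ fixes $w+\Lambda$, the maps $t_i\mapsto(w,t_i)$ induce an equivariant map $j_w:\Pi(\RR^m)\to\Pi(\mathcal D)_\Lambda$. Differentiating in the $t_i$ shows that $\kappa\circ j_w=\kappa_{N_w}$. The same holds with $0$ in place of $w$. For $w\notin\Lambda$, the map $j_w$ extends to $[-\infty,\infty)^m$, and the base cycle $[w]=j_w\theta(-\infty,\dots,-\infty)$ satisfies $\be_*[w]=[\be(w)]$.

\emph{Step 3: comparison of base cycles.} Choose $v\in\prod_i(V_i\setminus K^r)$ very small, and put $a=\ell(v)$. Choose $b\in\RR^m$ with all coordinates very large. We claim that
\[
j_w\theta b=j_0\theta b,\qquad\langle[w],j_w\theta a\rangle_\kappa=0,\qquad\langle j_0\theta a,\theta v\rangle_\kappa=0,\qquad\langle\be_*\theta v,[v]_0\rangle_\rho=0.
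\]
We use the representatives of Lemma~\ref{lem:finite}. The first equality holds because large discs centred at $w$ and at $0$ coincide.

For the second, all vertices of the bounding chain are tiny discs centred at $w$. For each $\lambda\in\Lambda$, some $\nu_i(w-\lambda)$ exceeds a fixed positive constant, and the corresponding factor in $\kappa$ vanishes.

For the third, the same argument removes all terms with $\lambda\ne0$. The term $\lambda=0$ is the pullback of $\kappa_1$ under $(g_i)_i$. This map sends both cycles to $\theta a$, so that term also contributes $0$.

For the fourth, send a cube $\sigma$ to the prism $(h,y)\mapsto\big(h,\be(h\sigma(y))/h\big)$. This is an equivariant chain homotopy from $(0,\sigma)$ to $(1,\be\circ\sigma)$. The cubes representing $\theta v$ have dimension less than $m$, so they avoid $0$. They are tiny, so $h\sigma(y)$ is never a nonzero point of $\Lambda$. The prisms therefore avoid $Z$ altogether, and $\rho$ vanishes on them.

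\emph{Step 4: conclusion.} Pass from $[w]$ to $\theta v$ through $j_w\theta a$, $j_w\theta b=j_0\theta b$ and $j_0\theta a$. Then pass from $\be_*\theta v$ to $[1]_0$ through $[v]_0$. By Lemma~\ref{lem:real} and \eqref{eq:r},
\[
\reg\xfk(\be(w))=\int(\omega_b-\omega_a)(N_0-N_w)\,d\mu+\int(\omega_a-\omega)\,d\mu.
\]
By \eqref{eq:count}, $\omega_b(N_0-N_w)=N_0-N_w$ and $\omega_a(N_0-N_w)=\omega_a$. So the right side is $\int(N_0-N_w-\omega)\,d\mu$. By Lemma~\ref{lem:real} we may replace $\omega$ by $\mathbf 1_-$.
\end{proof}

\section{Kronecker-type limit formulas}\label{sec:KLF}

\subsection{Proof of Theorem~\ref{thm:main}}

For $\Gamma\subset U_w$ put
\[
\xi_w(s)=\frac{s^{-m}}{[U:\Gamma]}\sum_{0\ne\lambda\in(w+\Lambda)/\Gamma}\ \prod_i\nu_i(\lambda)^{-s}.
\]
This is independent of $\Gamma$, and
\begin{equation}\label{eq:Exi}
\Et_w(\bz,s)=[U:U_w]\,D(\bz)^s\cdot rs\,\xi_w(rs).
\end{equation}
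Let $w\notin\Lambda$. Unfolding gives
\[
\xi_0(s)=\int(N_0-1)e^{-s\tr}d\mu,\qquad\xi_w(s)=\int N_we^{-s\tr}d\mu.
\]
By \eqref{eq:count}, both converge absolutely for $\re(s)>r$. Subtracting and using \eqref{eq:vol}, we get
\[
\xi_w(s)-\xi_0(s)=\frac Rs-\int(N_0-N_w-\mathbf 1_-)e^{-s\tr}d\mu.
\]
The integrand has compact support, so the integral is entire in $s$. By Proposition~\ref{prop:jensen},
\begin{equation}\label{eq:diff}
\xi_w(s)-\xi_0(s)=R/s-\reg\xfk(\be(w))+O(s).
\end{equation}
As in the one-variable proof \cite[\S5]{Wei25}, we now sum over division points. Let $a\in\Ocal$ be a nonzero non-unit. Since $\sum_{w\in a^{-1}\Lambda/\Lambda}\xi_w(s)=(Na)^s\xi_0(s)$, we have
\[
\big((Na)^s-(Na)^r\big)\xi_0(s)=\sum_{0\ne w\in a^{-1}\Lambda/\Lambda}\big(\xi_w(s)-\xi_0(s)\big).
\]
This continues $\xi_0$, and hence every $\xi_w$, meromorphically to $\CC$. Expanding at $s=0$ gives
\begin{equation}\label{eq:xi0}
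\xi_0(s)=-\frac Rs-\frac{R\ln Na-\sum_{w\neq0}\reg\xfk(\be(w))}{(Na)^r-1}+O(s)=-\frac Rs-\reg\Dfk(E_{\bz})+O(s),
\end{equation}
by \eqref{eq:def} and \eqref{eq:r}. Adding \eqref{eq:diff} gives
\begin{equation}\label{eq:xiw}
\xi_w(s)=-\reg\Ufk(E_{\bz},\be(w))+O(s)\qquad(w\notin\Lambda).
\end{equation}
Both limit formulas now follow from \eqref{eq:Exi}.\qed

\subsection{Proof of Theorem~\ref{thm:optimal}}

We first show that $\ln|f|$ is a sum of functions of the separate variables $z_i$ whenever $f$ is invertible. A line through two points $z,z'\in\Omega_i(\CC_\infty)$ meets the $K_i$-rational hyperplanes in a compact set. So $z$ and $z'$ lie in an affinoid $B\subset\Omega_i$ which is the complement in this line of finitely many open discs, with centres $a_j$. Over any complete extension field, a unit on $B$ has absolute value $c\prod_j|x-a_j|^{n_j}$ with $n_j\in\ZZ$ \cite[Chapter~2]{FvdP}.

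Let one other variable $y$ range over a similar affinoid, regarded as a connected Berkovich space. The continuous function $|f(z,y)/f(z',y)|$ takes countably many values, so it is constant. This proves the assertion.

It follows that every polynomial as in the theorem is killed by the $m$-fold mixed difference, in which each $z_i$ takes two values. The same is true of $\ln D(\bz)$. It suffices to show that this fails for $H=-\reg\Dfk(E_{\bz})$.

For $y\in(\ZZ_{\ge0}\ln q)^m$, put $Y=\tr y$, and take $\CC_\infty$-points with norms
\[
\nu_i(x)=\max\big(e^{y_i}|x_1|_i,|x_2|_i,\dots,|x_r|_i\big).
\]
Fix $a$ as above. By \eqref{eq:xi0} and Proposition~\ref{prop:jensen},
\[
\big((Na)^r-1\big)H=-R\ln Na+\sum_{0\ne w\in a^{-1}\Lambda/\Lambda}\int(N_0-N_w-\mathbf 1_-)\,d\mu.
\]
We always have $0\le N_w\le N_0$. Apply \eqref{eq:count}, for the norms with $y=0$, to $\Lambda$, to its projection $\Lambda'$ on the first coordinate, and to the kernel of this projection. With constants independent of $y$, we obtain:
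\begin{itemize}
\item the integrands vanish outside $-T\le\tr\le Y+T$;
\item in this range, $N_0\asymp e^{(r-1)\tr}$;
\item if the first coordinate of $w$ is not in $\Lambda'$, then $N_w=0$ for $\tr<Y-T$.
\end{itemize}
Such a $w$ exists, since $a^{-1}\Lambda'\ne\Lambda'$. Hence
\[
C^{-1}e^{(r-1)Y}-C\le H\le Ce^{(r-1)Y}
\]
for some $C>0$. In the mixed difference over $y\in\{0,L\}^m$, the term $y=(L,\dots,L)$ dominates as $L\to\infty$. So this difference is nonzero for large $L$.\qed

\subsection{Proof of Corollary~\ref{cor:L}}

The integral invertible ideals in the class of $I$ are the $\lambda I$ with $\lambda\in(I^{-1}\setminus\{0\})/U$. So the partial zeta function of this class is $(NI)^{-s}s^m\xi_0(s)$, formed with $\Lambda=I^{-1}$. Likewise, the integral ideals in the ray class of $I$ are the $\lambda I$ with $\lambda\in(1+\mathfrak CI^{-1})/U_{\mathfrak C}$. The partial zeta function is then $(NI)^{-s}[U:U_{\mathfrak C}]\,s^m\xi_1(s)$, formed with $\Lambda=\mathfrak CI^{-1}$. Now apply \eqref{eq:xi0} and \eqref{eq:xiw}.\qed

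\begin{thebibliography}{Wei25}

\bibitem[And]{And} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[Asa]{Asa} T.~Asai, \emph{On a certain function analogous to $\log|\eta(z)|$}, Nagoya Math. J. \textbf{40} (1970), 193--211.

\bibitem[BKL]{BKL} A.~Beilinson, G.~Kings and A.~Levin, \emph{Topological polylogarithms and $p$-adic interpolation of $L$-values of totally real fields}, Math. Ann. \textbf{371} (2018), 1449--1495.

\bibitem[BCG]{BCG} N.~Bergeron, P.~Charollois and L.~E. Garc\'ia, \emph{Transgressions of the Euler class and Eisenstein cohomology of ${\rm GL}_N(\mathbf Z)$}, Jpn. J. Math. \textbf{15} (2020), 311--379.

\bibitem[FvdP]{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Progr. Math. \textbf{218}, Birkh\"auser, 2004.

\bibitem[Gek]{Gek} E.-U. Gekeler, \emph{Improper Eisenstein series on Bruhat--Tits trees}, Manuscripta Math. \textbf{86} (1995), 367--391.

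\bibitem[KY]{KY} S.~Kondo and S.~Yasuda, \emph{Zeta elements in the $K$-theory of Drinfeld modular varieties}, Math. Ann. \textbf{354} (2012), 529--587.

\bibitem[Rub]{Rub} K.~Rubin, \emph{A Stark conjecture ``over $\mathbf Z$'' for abelian $L$-functions with multiple zeros}, Ann. Inst. Fourier \textbf{46} (1996), 33--62.

\bibitem[SV]{SV} R.~Sharifi and A.~Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, arXiv:2011.07241.

\bibitem[Stu]{Stu} U.~Stuhler, \emph{$p$-adic homogeneous spaces and moduli problems}, Math. Z. \textbf{192} (1986), 491--540.

\bibitem[Tot]{Tot} B.~Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory}, $K$-Theory \textbf{6} (1992), 177--189.

\bibitem[Wei20]{Wei20} F.-T. Wei, \emph{On Kronecker terms over global function fields}, Invent. Math. \textbf{220} (2020), 847--907.

\bibitem[Wei25]{Wei25} F.-T. Wei, \emph{Several-variable Kronecker limit formula over global function fields}, arXiv:2503.07422.

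\end{thebibliography}

\end{document}
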